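# The first loop correction to the auxiliary field energy of a Fermi gas with zero-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leading-order auxiliary field (LOAF) approximation for a dilute Fermi gas reproduces the BCS-Leggett theory of the BCS-BEC crossover, and is expected to be the first term of a systematic loop expansion. We prove that this expansion gives the correct ground-state energy through next-to-leading order. The loop-counting parameter is realized as $1/N$, where $N$ is the number of spin-1/2 flavors. At every density and scattering length, including unitarity, the exact energy density is $N$ times the LOAF value, plus the Gaussian pair-fluctuation energy, plus a remainder $O(N^{-1/12}\ln N)$. The estimate holds in the thermodynamic limit and uniformly in the ultraviolet cutoff, so it survives the zero-range limit. In particular, it establishes the $1/N$ coefficient of the Bertsch parameter, previously obtained by formal expansion. No assumption of superfluid order is made.

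## I. Introduction

At zero temperature, a gas of spin-1/2 fermions with interactions of negligible range depends on one dimensionless parameter, the product of the Fermi momentum $k_F$ and the scattering length $a$. Varying $1/(k_Fa)$ carries the gas from weakly bound Cooper pairs to a condensate of molecules. In the unitarity limit, $1/a=0$, the ratio $\varepsilon/\varepsilon_0$ of the interacting and free energies per particle is a pure number, the Bertsch parameter. Its measured value is close to $0.38$ [1].

Mihaila, Dawson, Cooper, Chien and Timmermans [2] formulated this problem in terms of auxiliary fields. They singled out the pairing channel and showed that the LOAF equations are those of Leggett [3], which give $\varepsilon/\varepsilon_0=0.59$. They proposed to organize the corrections by dividing the effective action by a loop-counting parameter. When this parameter is $1/N$, the resulting theory is the $Sp(2N)$ gas of Nikolić and Sachdev [4] and of Veillette, Sheehy and Radzihovsky [5]. Its first correction is the Gaussian pair-fluctuation energy [6–8], and Ref. [5] found

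$$\varepsilon/\varepsilon_0=0.5906-0.312/N+\cdots .$$

These calculations expand a functional integral about a saddle point without estimating the remainder. Such an estimate faces two obstacles. The saddle point has a gapless phase mode, and the fluctuations extend to arbitrarily large momenta, where $1/N$ must compete with powers of the cutoff.

Rigorous results for contact interactions have mainly concerned stability. Moser and Seiringer treated an impurity and the four-body problem [9]. Goto recently proved stability and the existence of the thermodynamic limit for one flavor, with $0\le\varepsilon/\varepsilon_0\le1$ at unitarity [10]. BCS theory is known to be exact for the reduced BCS Hamiltonian (see, e.g., Ref. [11]), but that model has no pairs of nonzero momentum. We know of no published error bound for the loop expansion with contact interactions.

Here we prove such a bound at next-to-leading order by studying the overlap of the exact ground state with a general paired state. The proof uses several known ideas:

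- Spin-reflection positivity is due to Lieb [12], and testing the ground state against a paired state is the central step of Ref. [10].
- The overlap has a zero-free region. This is a relative of the fermionic Lee-Yang theorem of Rayudu *et al.* [13], and we derive it by the method of Lieb and Sokal [14].
- The Riccati form of the Gaussian approximation is familiar from coupled-cluster theory [15].

What we add is an exact relation between the energy and the LOAF potential, together with cutoff-independent estimates that make the Riccati equation a controlled statement about the exact ground state.

Section II defines the model and states the result. Section III treats the overlap with paired states, and Sec. IV relates it to the effective potential. Fluctuations are analyzed in Sec. V. Section VI completes the proof and discusses the unitarity limit, and Sec. VII contains our conclusions.

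## II. The Hamiltonian and the loop expansion

We set $\hbar=2m=1$ and use a periodic cubic lattice of spacing $\ell$ and volume $V=L^3$, the usual regularization of a contact interaction [16]. We write $\int_x=\ell^3\sum_x$ and $\int_p=V^{-1}\sum_p$. The Hamiltonian is

$$H=\sum_{p,i,\sigma}\epsilon_p\,c^\dagger_{pi\sigma}c_{pi\sigma}-\frac UN\int_x b^\dagger(x)b(x),\qquad b(x)=\ell^{-3}\sum_{i=1}^Nc_{xi\downarrow}c_{xi\uparrow},\tag{1}$$

where $\epsilon_p=2\ell^{-2}\sum_{j=1}^3(1-\cos p_j\ell)$. The bare coupling is fixed by

$$\frac1U=\int_{\rm BZ}\frac{d^3p}{(2\pi)^3}\frac1{2\epsilon_p}-\frac1{8\pi a}.\tag{2}$$

There are $Q=NnV$ fermions of each spin, with $n=k_F^3/(6\pi^2)$. The exact ground-state energy per unit volume is denoted by $e_N$.

We fix $n>0$ and $1/a\in\mathbb R$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ imply constants independent of $N$, $\ell$ and $L$. We take $\ell$ small, so that $U\asymp\ell$, and then $L$ as large as needed for the given $N$ and $\ell$. The length $|p|$ is measured on the momentum torus, and $\langle p\rangle=(1+p^2)^{1/2}$.

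For $z=(\Delta,\mu)$ with $\Delta>0$, let

$$\xi_p=\epsilon_p-\mu,\qquad E_p=\sqrt{\xi_p^2+\Delta^2},\qquad v_p^2=1-u_p^2=\frac{E_p-\xi_p}{2E_p}.$$

The LOAF potential at fixed density is

$$\mathcal V(z)=2\mu n+\frac{\Delta^2}U-\int_p(E_p-\xi_p).\tag{3}$$

It converges to a finite continuum function as $L\to\infty$ and $\ell\to0$. In that limit, let $\mu(\Delta)$ maximize $\mathcal V$ at fixed $\Delta$. Then $\mu(\Delta)\to k_F^2$ as $\Delta\to0$, and $\mu(\Delta)\to-\infty$ as $\Delta\to\infty$.

The function $\mathcal V(\Delta,\mu(\Delta))$ is strictly convex in $\Delta^2$, and its slope runs from $-\infty$ to $+\infty$. Its unique minimum $z_0$ solves Leggett's equations. The Hessian there has diagonal entries $\pm\int_p\Delta^2/E_p^3$ and is therefore invertible. Hence the lattice potential has a stationary point nearby, which we also call $z_0$. We put $e_0=\mathcal V(z_0)$.

To define the next order, fix a pair momentum $q$ and write

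$$p'=p+q,\qquad D=E_p+E_{p'},\qquad \mathbf u=u_pu_{p'},\qquad \mathbf v=v_pv_{p'}.$$

Let $1/U_z=\int_p1/(2E_p)$, so that $U_{z_0}=U$. The inverse pair propagator is the symmetric $2\times2$ matrix $M(q,\omega)$ with

$$M_{11}=M_{22}^*=M_C-\int_p\frac{\mathbf v^2}{D+i\omega},\qquad M_{12}=\int_p\frac{2D\,\mathbf{uv}}{D^2+\omega^2},\qquad M_C=\frac1{U_z}-\int_p\frac{\mathbf u^2}{D-i\omega}.\tag{4}$$

The Gaussian energy is $e_1=e_1(z_0)$, where

$$e_1(z)=\int_qG(q),\qquad G(q)=\frac12\int\frac{d\omega}{2\pi}\ln\frac{\det M}{|M_C|^2}-\frac{U_z}2\int_p\mathbf v^2 .\tag{5}$$

Division by $|M_C|^2$ is the standard way of implementing the convergence factors of the frequency integral [7,8]. The last term contributes $-Un^2/2$ to $e_1$ and disappears at zero range.

**Theorem.** *There are $C<\infty$ and $\ell_0>0$, depending only on $n$ and $a$, such that in the thermodynamic limit*

$$\bigl|e_N-Ne_0-e_1\bigr|\le C\,N^{-1/12}\ln(2N)\tag{6}$$

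*for all $N\ge1$ and all $\ell\le\ell_0$. As $\ell\to0$, both $e_0$ and $e_1$ have finite limits, and the limit of $e_1$ is strictly negative.*

## III. Paired states

### A. The Schrödinger equation

For a complex matrix $g$ on the one-particle lattice space, define

$$\langle g|=\langle0|\exp\Bigl(\sum_{i,x,y}g_{yx}\,c_{yi\downarrow}c_{xi\uparrow}\Bigr).$$

Let $P_x=\ell^{-3}|x\rangle\langle x|$, so that $\int_xP_x=1$, and abbreviate $g(x)={\rm Tr}\,gP_x$. Let $\partial_Y$ be the derivative with respect to $g$ in the direction $Y$. The anticommutation relations give

$$\langle g|b(x)=\partial_{P_x}\langle g|,\qquad\langle g|b^\dagger(x)=\bigl[Ng(x)-\partial_{gP_xg}\bigr]\langle g|,\tag{7}$$

and the kinetic energy acts as $\partial_{\epsilon g+g\epsilon}$.

Regard a state as a matrix $W$, with rows and columns labeled by up-spin and down-spin configurations. The interaction is a negative multiple of the map $W\mapsto\sum OWO^\dagger$, summed over $O=c^\dagger_{xi}c_{xj}$. Since $H$ commutes with $W\mapsto W^\dagger$, some ground state is Hermitian. Replacing $W$ by $|W|$ preserves the kinetic energy and does not raise the interaction energy, so some ground state has $W\ge0$ [12].

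The $Q$-pair component $|1\rangle_Q$ of $|g=1\rangle$ has $W\propto1$. Its projection $\Psi$ onto the ground space is therefore nonzero. We study

$$Z(g)=\langle g|\Psi\rangle .$$

This is a homogeneous polynomial of degree $Q$, with $Z(1)>0$. It is invariant under translations and inversion, is real for Hermitian $g$, and has real coefficients in both the site and momentum bases. Its degree along any rank-one direction is at most $N$.

Put $\Phi=N^{-1}\ln Z$, and define the matrix $F(g)$ by $\Phi'(Y)={\rm Tr}\,FY$. By Eq. (7), the Schrödinger equation reads

$$\frac{e_N}N=\frac1V{\rm Tr}\,F(\epsilon g+g\epsilon)-\frac UV\int_x(g-gFg)(x)\,F(x)-\frac{R(g)}N,\tag{8}$$

where

$$R(g)=-\frac UV\int_x\Phi''(P_x,gP_xg).$$

### B. Absence of zeros

We claim that

$$Z(g)\ne0\quad\text{whenever}\quad{\rm Re}\,g\equiv\tfrac12(g+g^\dagger)>0.\tag{9}$$

The overlap $\langle g|1\rangle_Q$ has this property. It is the coefficient of $t^Q$ in $\det(1+tg)^N$, and an elementary symmetric function of numbers in the right half-plane does not vanish, by the Gauss-Lucas theorem. Free imaginary-time evolution replaces $g$ by $e^{-\tau\epsilon}ge^{-\tau\epsilon}$ and preserves the property.

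Suppose next that $Z_\chi(g)=\langle g|\chi\rangle$ has the property. Integrating Eq. (7) gives

$$f(s,t)=\langle g|e^{tb^\dagger(x)}e^{sb(x)}|\chi\rangle=[1+tg(x)]^NZ_\chi\bigl((g^{-1}+tP_x)^{-1}+sP_x\bigr).$$

This polynomial has no zeros for ${\rm Re}\,s\ge0$ and ${\rm Re}\,t>-c$, with some $c>0$. Let $f_1(t)=\partial_sf(0,t)$. Factoring $f$ in $s$ shows that $f_1(t)/f(0,t)$ is either zero or has positive real part. By the open mapping theorem, one alternative holds for all these $t$.

In the second case, $f_1$ has no zeros for ${\rm Re}\,t>-c$, so ${\rm Re}\,f_1'(0)/f_1(0)\ge0$. In either case, for $\kappa>0$,

$$\langle g|\,1+\kappa b^\dagger(x)b(x)\,|\chi\rangle=f(0,0)+\kappa f_1'(0)\ne0 .$$

The Trotter formula and Hurwitz's theorem now give the property for $e^{-\tau H}|1\rangle_Q$, and then for its normalized limit $\Psi$. Neither limit vanishes identically, because the value at $g=1$ is positive.

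### C. Bounds on the derivatives

**First derivatives.** With $\rho={\rm Re}\,g>0$, we have

$$\bigl\|\rho^{1/2}F\rho^{1/2}-\tfrac12\bigr\|\le\tfrac12 .\tag{10}$$

To see this, make a congruence so that $\rho=1$, and write

$$Z(g+t|y\rangle\langle y'|)=Z(g)\prod_{k=1}^N(1+t\lambda_k).$$

The matrix $1+{\rm Re}(t|y\rangle\langle y'|)$ is positive if $|2+t\langle y'|y\rangle|>|t|\,\|y\|\|y'\|$. By Eq. (9), each $\lambda_k$ therefore lies in the closed disk with center $\langle y'|y\rangle/2$ and radius $\|y\|\|y'\|/2$. So does their mean, which is $\langle y'|F|y\rangle$. This proves Eq. (10).

In particular ${\rm Re}\,F\ge0$. For $g>0$, the matrix $\gamma=g^{1/2}Fg^{1/2}$ satisfies $0\le\gamma\le1$, and homogeneity gives ${\rm Tr}\,\gamma=nV$.

**Second derivatives.** Fix $g_0>0$, with corresponding matrix $\gamma_0$, and write $g=g_0^{1/2}(1+X)g_0^{1/2}$. For $P\ge0$, the function $\Phi'(P)$ has nonnegative real part when $\|X\|<1$. Harnack's inequality and Cauchy's estimate give, for $\|X\|\le1/2$,

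$$|\Phi'_g(P)|\lesssim\Phi'_{g_0}(P),\qquad|\Phi''_g(P,g_0^{1/2}X'g_0^{1/2})|\lesssim\Phi'_{g_0}(P)\,\|X'\| .\tag{11}$$

The function $\Phi'(P_x)$ is positive at $g=1$, so its real part is strictly positive throughout the domain (9). Thus $\partial_{P_x}Z$ also has no zeros there, and Eq. (10) applies to its logarithmic gradient divided by $N$,

$$\tilde F=F+\frac{\Phi''(P_x,\cdot)}{N\Phi'(P_x)} .$$

Homogeneity also gives ${\rm Im}\,\Phi'(P_x)\le0$ when ${\rm Im}\,g>0$. Evaluating this at $g_0+itP$, with $P>0$ and $t\downarrow0$, gives $\Phi''_{g_0}(P_x,P)\le0$. Hence $0\le\tilde F\le F$ at $g_0$, that is,

$$0\le-\Phi''_{g_0}(P_x,P)\le N\,\Phi'_{g_0}(P_x)\,\Phi'_{g_0}(P)\qquad(P\ge0).\tag{12}$$

Apply Harnack's inequality to the diagonal matrix elements of $F$ and $\tilde F$ in arbitrary vectors, and polarize. Together with Eq. (11), this gives, for $\|X\|\le1/2$,

$$\bigl|\Phi''_g\bigl(P_x,g_0^{1/2}|y\rangle\langle y'|g_0^{1/2}\bigr)\bigr|\lesssim\Phi'_{g_0}(P_x)\min\bigl\{\|y\|\|y'\|,\;N\|\gamma_0^{1/2}y\|\|\gamma_0^{1/2}y'\|\bigr\}.\tag{13}$$

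**The correlation kernel.** At $g>0$, define

$$T(X,X')=\Phi''(g^{1/2}Xg^{1/2},g^{1/2}X'g^{1/2})+{\rm Tr}\,\gamma X\gamma X'\equiv{\rm Tr}\,T(X)X' .$$

This kernel would vanish if $\Psi$ were a BCS state. With $\hat w=[\gamma(1-\gamma)]^{1/4}$, it obeys

$$|T(X^\dagger,X')|\le\|\hat wX\hat w\|_{\rm HS}\,\|\hat wX'\hat w\|_{\rm HS}.\tag{14}$$

For the proof, make a congruence so that the base point is $g=1$. We may assume that Eq. (10) is strict, by replacing $\Phi$ with $(1-\kappa)\Phi+\kappa\ln\det(1+g)$ and letting $\kappa\downarrow0$ at the end.

Equation (10) then says that $J(g)=F^{-1}-g$ maps the domain ${\rm Re}\,g>0$ into itself. At the base point,

$$J=\gamma^{-1}-1,\qquad J'(X)=-\gamma^{-1}T(X)\gamma^{-1}.$$

After a Cayley transform, the Schwarz lemma for the unit ball of matrices gives $\|J^{-1/2}J'(X)J^{-1/2}\|\le\|X\|$, or

$$\|\hat w^{-2}T(X)\hat w^{-2}\|\le\|X\| .$$

Every eigenvalue of the Hermitian problem $T(X)=\lambda\hat w^2X\hat w^2$ thus has $|\lambda|\le1$. This is Eq. (14).

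## IV. Effective potential

### A. An exact identity

Let $g(z)$ be diagonal in momentum, with entries

$$g_p=\frac{v_p}{u_p}=\frac{E_p-\xi_p}\Delta=\frac\Delta{E_p+\xi_p}.$$

On compact sets of $z$ we have $g_p\asymp v_p\asymp\langle p\rangle^{-2}$, $E_p\asymp\langle p\rangle^2$, and $\int_pg_p-\Delta/U=O(1)$. Translation invariance makes $\gamma$ diagonal, with $\int_p\gamma_p=n$. Define

$$\bar\Delta=U\Phi'(P_x)=U\int_p\frac{\gamma_p}{g_p},\qquad\alpha(z)=\int_pg_p(1-\gamma_p)-\frac\Delta U,\qquad\beta(z)=\bar\Delta-\Delta .$$

Inserting $2\xi_p=\Delta/g_p-\Delta g_p$ into Eq. (8), we obtain

$$\frac{e_N}N=\mathcal V(z)-\alpha(z)\beta(z)-\frac{R(g(z))}N .\tag{15}$$

This holds for every $N$ and every $z$. We will find a point where $\alpha=\beta=0$ and evaluate $R$ there.

### B. Bounds independent of the cutoff

Equation (12) gives $R/N\le\bar\Delta\int_pg_p\gamma_p$. Hence

$$\frac{e_N}N\ge\mathcal V+\alpha\Delta+\bar\Delta\Bigl(\frac\Delta U-\int_pg_p\Bigr).$$

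Take $\Delta=1$ and a fixed $\mu$ so negative that the last bracket exceeds one. The Fermi sea, used as a trial state, gives $e_N/N\lesssim1$. Also $|\alpha|\lesssim1$, since $\int_pg_p\gamma_p\lesssim n$. It follows that $|e_N|\lesssim N$, and that $\bar\Delta\lesssim1$ at this point.

By Eq. (12) and homogeneity, $\bar\Delta$ is decreasing in $g$ and has degree $-1$. Therefore $\bar\Delta\lesssim1$ on every compact set of $z$.

We next bound $R$ for $g=g_0^{1/2}(1+X)g_0^{1/2}$, with $g_0=g(z)$ and an arbitrary complex matrix $X$ of norm at most $1/2$. Split the vector $\ell^{-3/2}g_0^{1/2}|x\rangle$ into pieces $y_{xj}$ supported in the shells $2^j\le\langle p\rangle<2^{j+1}$. Then

$$\|y_{xj}\|^2\lesssim2^j,\qquad\frac1V\int_x\|\gamma_0^{1/2}(1+X)y_{xj}\|^2\lesssim4^{-j}\,\frac{{\rm Tr}\,\gamma_0}V=4^{-j}n,$$

and the same holds with $X^\dagger$ in place of $X$. Apply Eq. (13) to each pair of shells in $gP_xg$. This gives

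$$\frac{|R(g)|}N\lesssim\frac1N\sum_{j,k\ge0}\min\{2^{(j+k)/2},\,N2^{-j-k}\}\lesssim\delta,\qquad\delta\equiv N^{-2/3}\ln(2N).\tag{16}$$

By Cauchy's estimate, the first two derivatives of $R/N$ at $X=0$ are also $O(\delta)$, with directions measured in operator norm.

For complex $z'$ near $z$ we have $|g_p(z')/g_p(z)-1|\lesssim|z'-z|$. By Eq. (11), $\alpha$ and $\beta$ therefore extend to bounded analytic functions in a neighborhood independent of $N$, $\ell$ and $L$.

### C. The gap equations

We claim that, for large $N$ and small $\ell$, there is a real point $z_*$ in any prescribed neighborhood of $z_0$ with

$$\alpha(z_*)=\beta(z_*)=0 .\tag{17}$$

Otherwise, take a sequence of counterexamples with $N\to\infty$, $\ell\to0$ and $L$ sufficiently large. Along a subsequence, $e_N/N$ tends to a number $e_\infty$, and $\alpha,\beta$ converge locally uniformly by Montel's theorem. Equations (15) and (16) give, for the limits,

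$$\alpha\beta=\mathcal V-e_\infty .$$

The BCS trial state has energy density $Ne_0-Un^2$, and its number fluctuations are immaterial as $L\to\infty$ at fixed $N$ and $\ell$. Thus $e_\infty\le e_0$. On the curve $\mu=\mu(\Delta)$, we conclude that $\alpha\beta>0$ except possibly at $z_0$.

The function $\alpha$ has opposite signs at the two ends of this curve. Since $g_p$ decreases with $\epsilon_p$, while $0\le\gamma_p\le1$ and $\int_p\gamma_p=n$, the limit obeys

$$\int_p\Bigl[\frac{\mathbf 1_{|p|>k_F}}{E_p+\xi_p}-\frac1{2p^2}\Bigr]\le\frac\alpha\Delta-\frac1{8\pi a}\le\int_p\Bigl[\frac1{E_p+\xi_p}-\frac1{2p^2}\Bigr].$$

As $\Delta\to0$, the left side diverges to $+\infty$ at the Fermi surface. As $\Delta\to\infty$, the right side is at most $-\sqrt{-\mu}/(8\pi)$, which tends to $-\infty$.

Both $\alpha$ and $\beta$ must therefore change sign at $z_0$. At that point,

$$\nabla\alpha\otimes\nabla\beta+\nabla\beta\otimes\nabla\alpha={\rm Hess}\,\mathcal V .$$

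The right side is invertible, so the two gradients are independent. The common zero then persists along the sequence by the inverse function theorem, which is a contradiction.

Differentiating Eq. (15) at $z_*$ gives $\nabla\mathcal V(z_*)=O(\delta)$. Writing $U_*=U_{z_*}$ and $R_*=R(g(z_*))$, we obtain

$$|z_*-z_0|\lesssim\delta,\qquad\Bigl|\frac1{U_*}-\frac1U\Bigr|\lesssim\delta,\qquad e_N=Ne_0-R_*+O(N\delta^2).\tag{18}$$

## V. Fluctuations

From now on all quantities are evaluated at $z_*$.

### A. The Riccati equation

Since ${\rm Tr}\,gF$ is constant, we may replace $\epsilon$ by $\xi$ when differentiating Eq. (8). In its first two terms, the coefficient of a variation of $F$ is

$$2\xi_pg_p-U\int_kg_k(1-\gamma_k)+\bar\Delta g_p^2=2\xi_pg_p-\Delta+\Delta g_p^2=0 .$$

Here we used Eq. (17). The highest derivative of $F$ thus drops out each time these terms are differentiated.

One derivative, with $X$ diagonal, gives $\int_p2E_p(\gamma_p-v_p^2)X_p=O(\delta\|X\|)$. Consequently

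$$\int_pE_p|\eta_p|\lesssim\delta,\qquad\eta_p\equiv\gamma_p-v_p^2 .\tag{19}$$

For two derivatives, put $DX=EX+XE$ and

$$\begin{aligned}f_x(X)&={\rm Tr}\,g^{1/2}P_xg^{1/2}\bigl[(1-\gamma)X(1-\gamma)-T(X)\bigr],\\h_x(X)&={\rm Tr}\,g^{-1/2}P_xg^{-1/2}\bigl[\gamma X\gamma-T(X)\bigr].\end{aligned}$$

These are the first variations of $(g-gFg)(x)$ and $-F(x)$, respectively. Using $\xi+\Delta g=E$ and $\Delta g=2Ev^2$, the second derivative of Eq. (8) becomes

$$\begin{aligned}&T(DX,X')+T(X,DX')+U\int_x\bigl[f_x(X)h_x(X')+h_x(X)f_x(X')\bigr]\\&\qquad=2\sum_{p,k}(\gamma_pE_k\eta_k+\gamma_kE_p\eta_p)X_{pk}X'_{kp}+\frac VNR''(X,X').\end{aligned}\tag{20}$$

By Eqs. (16) and (19), the right side is $O(V\delta\|X\|\|X'\|)$.

We now fix $q$. Let $w_p=(u_pv_p)^{1/2}\asymp\langle p\rangle^{-1}$. For a function $y$ of $p$, define

$$X_q[y]=\sum_p\frac{y_p}{w_pw_{p'}}|p'\rangle\langle p|,\qquad[y]=\|X_q[y]\|=\max_p\frac{|y_p|}{w_pw_{p'}} .$$

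We use the pairing $(y,y')=\int_py_py'_p$ and the associated $L^2$ norm, for which $\|y\|\lesssim[y]$. Define an operator $T$ by

$$(y,Ty')=V^{-1}T(X_q[y]^{\sf T},X_q[y']),$$

with the transpose taken in the momentum basis. The symmetries of $Z$ make $T$ real and symmetric.

Let $m_p=\max\{1,\hat w_p\hat w_{p'}/(w_pw_{p'})\}$. Since $|\hat w_p^2-w_p^2|\le|\eta_p|/w_p^2$, Eq. (19) gives $\int_p|\hat w_p^2\hat w_{p'}^2-w_p^2w_{p'}^2|\lesssim\delta$. Equation (14) then implies

$$T=m\hat Tm,\qquad\|\hat T\|\le1,\qquad\|(m-1)y\|\lesssim\delta^{1/2}[y].\tag{21}$$

The Fourier expansions needed in Eq. (20) are

$$g^{-1/2}P_xg^{-1/2}=\int_qe^{-iq\cdot x}X_q[\mathbf u],\qquad g^{1/2}P_xg^{1/2}=\int_qe^{-iq\cdot x}X_q[\mathbf v].$$

They give

$$\begin{aligned}e^{-iq\cdot x}f_x(X_q[y])&=(\mathbf u-T\mathbf v,y)+O(\delta[y]),\\e^{-iq\cdot x}h_x(X_q[y])&=(\mathbf v-T\mathbf u,y)+O(\delta[y]).\end{aligned}$$

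The errors come from replacing $\gamma$ by $v^2$. Up to a constant and the factor $[y]$, they are bounded by $\int_p|\eta_p|$ and by

$$\int_p\langle p\rangle\langle p'\rangle\bigl(|\eta_p|v_{p'}^2+v_p^2|\eta_{p'}|+|\eta_p\eta_{p'}|\bigr).$$

Both integrals are $O(\delta)$, by Eq. (19) and the Cauchy-Schwarz inequality.

Moreover $|Uh_x|\lesssim[y]$ by Eq. (11), and $|Uf_x|\lesssim[y]$ by Eq. (21) and $U\int_pg_p\lesssim1$. We may therefore make these replacements in Eq. (20), and also replace $U$ by $U_*$, at a cost $O(\delta[y][y'])$ per unit volume. With

$$A=D-U_*(\mathbf{uu}^{\sf T}+\mathbf{vv}^{\sf T}),\qquad B=U_*(\mathbf{uv}^{\sf T}+\mathbf{vu}^{\sf T}),$$

where $\mathbf{uv}^{\sf T}$ denotes the map $y\mapsto\mathbf u\,(\mathbf v,y)$, we arrive at

$$|(y,\mathcal Ey')|\lesssim\delta\,[y][y'],\qquad\mathcal E\equiv B+AT+TA+TBT .\tag{22}$$

The quantity to be calculated is $R_*=\int_qr_q$, where $r_q=Uh_0(X_q[\mathbf v])$. Since $[\mathbf v]\lesssim\langle q\rangle^{-1}$ and $U\lesssim\langle q\rangle^{-1}$, the same estimates give

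$$|r_q|\lesssim1,\qquad r_q=U_*(\mathbf v,\mathbf v)-\tfrac12{\rm Tr}\,BT+O(\delta\langle q\rangle^{-2}).\tag{23}$$

### B. The Gaussian solution

Set $s=(\langle q\rangle^2+|\omega|)^{1/2}$ and $\sigma=\min(s,1/\ell)$. The smallest eigenvalue of the Hermitian part of $M$ is $M_-={\rm Re}\,M_{11}-M_{12}$, and ${\rm Re}\,M_C\ge M_-$. Using $\mathbf u+\mathbf v\le1$ and $1/U_*=\int_pD/(4E_pE_{p'})$, we find

$$M_-\ge\int_p\frac{(E_p-E_{p'})^2+\omega^2}{D(D^2+\omega^2)}\gtrsim\sigma\min(1,q^2+\omega^2).\tag{24}$$

The last inequality follows by restricting the integral in three cases, with $q_1$ a large constant:

- If $|\omega|\ge\langle q\rangle^2$, use $|p|\le\sigma$. The integrand is $\gtrsim\sigma^{-2}$.
- If $|\omega|\le\langle q\rangle^2$ and $|q|\ge q_1$, use $|p|\le c|q|$ with $c$ small. The integrand is $\gtrsim q^{-2}$.
- Otherwise, use a unit ball at a large fixed distance in the direction of $q$. There $D\asymp1$ and $E_{p'}-E_p\gtrsim|q|$.

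For $q\ne0$, Eq. (24) at $\omega=0$ implies $A\pm B>0$. We can then use the Bogoliubov diagonalization of a positive quadratic boson Hamiltonian [17]. It provides a real symmetric solution $T_0$ of $B+AT_0+T_0A+T_0BT_0=0$, with $\|T_0\|<1$. If $\Omega$ is the diagonal matrix of normal-mode frequencies, then

$$\tfrac12{\rm Tr}\,BT_0=\tfrac12({\rm Tr}\,\Omega-{\rm Tr}\,A)\le0,$$

$$\Lambda_0\equiv T_0(1-T_0^2)^{-1}=\int\frac{d\omega}{2\pi}(\mathbb K^{-1})_{12},\qquad\mathbb K=\begin{pmatrix}A-i\omega&B\\B&A+i\omega\end{pmatrix}.$$

The matrix $\mathbb K$ is a rank-two perturbation of a diagonal matrix. Hence

$$\det\mathbb K=U_*^2\det M\,\det(D^2+\omega^2),\qquad U_*M_C=\frac{\det(D-U_*\mathbf{uu}^{\sf T}-i\omega)}{\det(D-i\omega)} .$$

Integrating the logarithms over $\omega$ identifies the Gaussian energy:

$$G(q)=\tfrac12{\rm Tr}\,BT_0-U_*(\mathbf v,\mathbf v)\le0 .\tag{25}$$

The rank-two inversion formula also gives

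$$(\mathbb K^{-1})_{12}=(D-i\omega)^{-1}\bigl[(M^{-1})_{12}(\mathbf{uu}^{\sf T}+\mathbf{vv}^{\sf T})-(M^{-1})_{11}\mathbf{uv}^{\sf T}-(M^{-1})_{22}\mathbf{vu}^{\sf T}\bigr](D+i\omega)^{-1}.$$

For an operator $\Lambda$, let $\|\Lambda\|_\pi$ be the infimum of $\sum_j[y_j][y_j']$ over all decompositions $\Lambda=\sum_jy_jy_j'^{\sf T}$. Then $\|\Lambda\|\lesssim\|\Lambda\|_\pi$, and Eq. (22) gives $|{\rm Tr}\,\Lambda\mathcal E|\lesssim\delta\|\Lambda\|_\pi$.

From $D\asymp\langle p\rangle^2+\langle p'\rangle^2\lesssim\ell^{-2}$ we obtain

$$\Bigl[\frac{\mathbf u}{D\pm i\omega}\Bigr]\lesssim\frac{\sigma^2}{s^2},\qquad\Bigl[\frac{\mathbf v}{D\pm i\omega}\Bigr]\lesssim\frac1{\langle q\rangle s^2},\qquad M_{12}\lesssim\frac{\sigma^2}{\langle q\rangle s^4},\qquad(\mathbf v,\mathbf v)\lesssim\langle q\rangle^{-4}.$$

In addition, $\|M^{-1}\|\le1/M_-$ and $|(M^{-1})_{12}|\le M_{12}/M_-^2$. Thus $\|(\mathbb K^{-1})_{12}\|_\pi$ is $\lesssim\langle q\rangle^{-1}s^{-3}$ when $q^2+\omega^2\ge1$, and $\lesssim q^{-2}$ otherwise. Integration yields

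$$\|\Lambda_0\|_\pi\lesssim q^{-2}.\tag{26}$$

We also need the decay of $G$. Write

$$\frac{\det M}{|M_C|^2}=|1-\zeta|^2-\frac{M_{12}^2}{|M_C|^2},\qquad\zeta=\frac1{M_C}\int_p\frac{\mathbf v^2}{D+i\omega}.$$

For large $s$, the preceding bounds give $M_{12}^2/|M_C|^2\lesssim\langle q\rangle^{-2}s^{-6}$ and $|\zeta|\lesssim\langle q\rangle^{-4}s^{-2}\sigma^{-1}$. When $s>1/\ell$ we use in addition

$$\frac D{D^2+\omega^2}\lesssim\ell^{-2}s^{-4},\qquad|{\rm Im}\,M_C|\lesssim\ell^{-3}s^{-2}.$$

In both ranges, $|{\rm Re}\,\zeta|+|\zeta|^2\lesssim\langle q\rangle^{-4}s^{-3}$.

For bounded $s$, the entries of $M$ are bounded. Indeed,

$$M_C=\int_p\Bigl[\frac D{4E_pE_{p'}}-\frac{\mathbf u^2}{D-i\omega}\Bigr],$$

and the integrand is $O(\langle p\rangle^{-4})$. Combining these estimates with Eq. (24), we have

$$\Bigl|\ln\frac{\det M}{|M_C|^2}\Bigr|\lesssim\frac{1+\ln_+\!\bigl[1/(q^2+\omega^2)\bigr]}{\langle q\rangle^4s^3},\qquad|G(q)|\lesssim\langle q\rangle^{-5}.\tag{27}$$

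These bounds hold for all $z$ near $z_0$, with coupling $U_z$. Differentiating under the integrals in Eq. (4) shows that $\partial_zM$ and $\partial_zM_C$ are uniformly bounded. By Eqs. (18) and (24), the region $s\le S$ then contributes $O(\delta S^5)$ to $e_1(z_*)-e_1(z_0)$. By Eq. (27), the remaining region contributes $O(1/S)$. The last term of Eq. (5) changes by $O(\delta)$ in total. Choosing $S=\delta^{-1/6}$ gives

$$|e_1(z_*)-e_1|\lesssim\delta^{1/6}.\tag{28}$$

### C. Comparison with the exact kernel

The Riccati equation for $T_0$ implies

$$(A+T_0B)(1-T_0T)-(1-T_0T)(A+BT)=T_0\mathcal E .$$

Whenever $1-T_0T$ is invertible, multiplying by its inverse and taking the trace gives

$${\rm Tr}\,BT_0-{\rm Tr}\,BT={\rm Tr}\,\Lambda\mathcal E,\qquad\Lambda=(1-T_0T)^{-1}T_0 .\tag{29}$$

To bound $\Lambda$, note that

$$T_0=\Lambda_0-\Lambda_0T_0(1-T_0^2)\Lambda_0,\qquad1-\|T_0\|\gtrsim\frac1{1+\|\Lambda_0\|}.$$

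Equation (26) therefore gives $\|T_0\|_\pi\lesssim q^{-2}+q^{-4}$ and $1-\|T_0\|\gtrsim\min(1,q^2)$. By Eq. (21),

$$\|mT_0m\|\le\|T_0\|+O(\delta^{1/2}\|T_0\|_\pi).$$

For $|q|\ge q_0\equiv N^{-1/20}$ and large $N$, it follows that $1-\|mT_0m\|\gtrsim\min(1,q^2)$. Hence $1-T_0T$ is invertible, and

$$\Lambda=T_0+T_0m\,\hat T(1-mT_0m\hat T)^{-1}\,mT_0 .$$

Since $\|my\|\lesssim[y]$, this yields $\|\Lambda\|_\pi\lesssim q^{-2}+q^{-10}$. Equations (22), (23), (25) and (29) now give

$$|r_q+G(q)|\lesssim\delta\,(q^{-2}+q^{-10}),\qquad|q|\ge q_0 .\tag{30}$$

## VI. Ground-state energy

### A. The sum over pair momenta

The error in Eq. (30) is not integrable at large $q$. We control that region with the positivity in Eq. (12).

For $1\ll K\le1/\ell$, let $\chi(q)$ be the normalized autocorrelation of $(1-p^2/K^2)_+$ on the momentum torus. For $K>1/\ell$, let $\chi=1$. In both cases $\chi(q)=\sum_x\pi_xe^{-iq\cdot x}$ for a probability distribution $\pi_x$. The function $\chi$ is supported in $|q|\lesssim K$, and $0\le1-\chi(q)\lesssim\min(1,q^2/K^2)$.

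By Eq. (12), the quadratic form $\mathcal Q(y)=-U\Phi''(P_0,|y\rangle\langle y|)$ satisfies

$$0\le\mathcal Q(y)\le N\Delta\,\langle y|F|y\rangle .$$

With $y_x=\ell^{-3/2}g|x\rangle$, we have

$$R_*=\mathcal Q(y_0),\qquad R_K\equiv\sum_x\pi_x\mathcal Q(y_x)=\int_q\chi(q)\,r_q .$$

The triangle inequality for the seminorm $\sqrt{\mathcal Q}$ gives

$$\bigl(\sqrt{R_*}-\sqrt{R_K}\bigr)^2\le\sum_x\pi_x\mathcal Q(y_0-y_x)\le2N\Delta\int_pg_p\gamma_p[1-\chi(p)]\lesssim\frac N{K^2}.\tag{31}$$

The last step uses only $p^2g_p\lesssim1$ and $\int_p\gamma_p=n$.

We evaluate $R_K$ using Eq. (30) for $|q|\ge q_0$, the bound $|r_q|\lesssim1$ for $|q|<q_0$, and Eq. (27) to remove $\chi$ from the Gaussian integral. This gives

$$|R_K+e_1(z_*)|\lesssim q_0^3+\delta q_0^{-7}+\delta K+K^{-2}\ln K .$$

Choose $K=N^{7/12}$. The right side is then $O(N^{-1/12}\ln N)$. In particular $R_K=O(1)$, and Eq. (31) gives $|R_*-R_K|\lesssim N^{-1/12}$. With Eqs. (18) and (28), we conclude that

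$$e_N=Ne_0+e_1+O(N^{-1/12}\ln N)$$

for all sufficiently large $N$, uniformly in $\ell\le\ell_0$. The finitely many remaining values of $N$ are covered by $|e_N|\lesssim N$. This proves Eq. (6).

### B. Zero-range limit

As $\ell\to0$, the functions $M$ and $M_C$ converge pointwise. By Eq. (27) and dominated convergence, $e_1$ tends to

$$\frac12\int\frac{d^3q}{(2\pi)^3}\int\frac{d\omega}{2\pi}\ln\frac{|M_{11}|^2-M_{12}^2}{|M_C|^2},\tag{32}$$

evaluated with $\epsilon_p=p^2$ at the solution of Leggett's equations.

This number is strictly negative. Equation (25) gives $G\le0$ everywhere. At large $q$, keep the term $-2\,{\rm Re}\,\zeta$ in the logarithm and close the frequency contour in the upper half-plane, where $M_C$ has no zeros. The estimates preceding Eq. (27) give

$$G(q)=-\int_p\frac{\mathbf v^2}{M_C(q,iD)}+O(|q|^{-6}).$$

Since $0<M_C(q,iD)\lesssim\sqrt D$, the region $|p|\le1$ alone shows that $G(q)\le-c|q|^{-5}$ for large $q$, with $c>0$. This completes the proof of the theorem.

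### C. Unitarity limit

The free energy density per flavor is $\frac65nk_F^2$. At $1/a=0$, every limiting value of the Bertsch parameter as $\ell\to0$ therefore satisfies

$$\frac\varepsilon{\varepsilon_0}=\frac{5e_0}{6nk_F^2}+\frac1N\,\frac{5e_1}{6nk_F^2}+O(N^{-13/12}\ln N).\tag{33}$$

The first coefficient is the LOAF value $0.5906$. The second is the integral (32) in these units, for which Ref. [5] reports the numerical value $-0.312$. We quote that value and do not use it in the proof.

## VII. Conclusions

We have proved that the auxiliary field expansion gives the first two terms of the ground-state energy of the $N$-flavor Fermi gas at every scattering length. The error bound is independent of the volume and the cutoff. Since the Gaussian term is strictly negative, the error of the LOAF energy per flavor is exactly of order $1/N$.

The result has limitations. The constant $C$ is not evaluated, so Eq. (6) gives no numerical error bar at $N=1$. The exponent $1/12$ is presumably not optimal, as the formal expansion suggests a remainder of order $1/N$ in Eq. (6). We have treated equal spin populations at zero temperature, and Eq. (33) bounds all zero-range limit points without proving that they coincide at fixed $N$. Reaching the next order by this method would require estimates of $R''$ that improve at large momentum.
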